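# A LIMIT ON WHAT COMMON INPUT CAN EXPLAIN IN THE BRAIN SENSORY RESPONSE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delayed mutual information between the two auditory cortices has been read as a sign of direct information transport, but a hidden input shared by both hemispheres can produce the same signal. We show that the two explanations can be separated if the sending area is critical, or if its distance from criticality has a known bound. No excitatory input, whatever its strength, speed or memory, can then make the failure of an avalanche predictable. This gives a complete set of Bell-type inequalities for single-trial peak amplitudes, and a sharp ceiling on the generalized mutual information of every order. A violation certifies transport and its direction, and bounds its amount from below in closed form. It can be tested on finitely many trials, which need not be independent or stationary. In two classes of models, one with feedback, every nonzero coupling is detectable and its delay is identified exactly. The work is theoretical and no recordings are analysed.

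## 1 Introduction

A sensory stimulus sets distant parts of the brain into collective motion within a fraction of a second. Whether these parts talk to each other, or only listen to the same source, is a basic question about cortical organization. It is hard to answer without intervening. The auditory system is a clear instance, since each ear projects to both hemispheres and the hemispheres are also connected to each other.

Drożdż, Kwapień, Ioannides and Liu [1,2] approached this question with magnetoencephalography (MEG) and reached two conclusions. First, the local response, which peaks about 100 ms after a tone (M100), varies from trial to trial and has a $1/f$-type spectrum. They attributed this to self-organized criticality. Second, the generalized mutual information between the hemispheres peaks at a lag of about 10 ms and weakens when the signals come from different trials. From this they hypothesised direct information transport. The first conclusion has since gained support from avalanche statistics in cortical tissue [3] and in resting and evoked MEG [4], although it remains debated [5]. The second does not follow from the evidence. An input that varies between trials and reaches the two sides with different latencies leaves the same signature [6].

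Later methods deal with such an input only in part. Transfer entropy [7], its use for recovering delays [8], and recent lag discovery with error control [9] need the common drivers to be absent or recorded. Zhang et al. [10] infer links and delays in the presence of hidden nodes from fast intrinsic noise, which requires the hidden input to be smoother than that noise. Methods based on extremes [11] tolerate a hidden driver in linear models, but fail when its tail is too heavy and no proxy is recorded [12]. The inequalities of Bell and Pearl [13] need an input that reaches one side only, which the ears do not provide. Other inequalities restrict the pattern of hidden causes [14] or their number of states [15], or postulate a minimum of private randomness [16].

Here we show that the first conclusion of Ref. [1], once made quantitative, allows a rigorous test of the second. The test needs no restriction on the size, smoothness, tail, dimension or memory of the hidden input. It restricts instead the sign of that input and the dissipation in the sending area.

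The tools are classical. They are Doob's maximal identity [17], the view of noncausality as the preservation of martingales when the future of another series is revealed [18], testing by betting [19], and relative entropy as the strength of a Bell test [20]. To our knowledge, the resulting inequalities for hidden excitatory input, their completeness, and the identification of delays through them are new.

## 2 Model of the experiment

We treat one direction at a time. Let $X(t)\ge0$ be the activity, above rest, of the area tested as the sender. Let $Y(t)$ be the record from the other area, the receiver. Both are continuous in time.

Randomness has three independent origins. A Brownian motion $W$ is the intrinsic noise of the sender, and $V$ is that of the receiver. Everything else, including the stimuli and all unrecorded sources, is denoted by $\Lambda$. Let $\mathcal F_t$ be the information contained in $W$ up to time $t$ together with the *whole* of $\Lambda$ and $V$, future included. By independence, $W$ is a Brownian motion with respect to $\mathcal F_t$.

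The *transport delay* $d$ is the supremum of those $\tau$ for which $Y$ up to time $t+\tau$ is determined by $\mathcal F_t$, for every $t$. It is the time the sender's own fluctuations need to show up in the receiver, by any route. *No transport* means that $Y$ is determined by $\mathcal F_0$. This is the alternative of independent activation considered in Ref. [1].

Some assumption is unavoidable. Any joint law of two records arises without transport if $\Lambda$ draws both and each area displays its own. We constrain only the sender, and write

$$dX=dA-D_t\,dt+\sigma_t\,dW. \tag{1}$$

The cumulative excitatory input $A$ is continuous and nondecreasing, $D_t$ collects dissipation and inhibition, and $\sigma_t$ is the noise amplitude. All three may depend in any way on $\mathcal F_t$, so excitatory feedback from the receiver is allowed. Our hypothesis is that a function $s$ is known for which

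$$2s'(X)\,D_t\le s''(X)\,\sigma_t^2\qquad\text{whenever }X>0. \tag{2}$$

Here $s$ is continuous on $[0,\infty)$ and twice continuously differentiable on $(0,\infty)$, with $s'>0$, $s(0)=0$ and $s(\infty)=\infty$.

At criticality activity is conserved on average, so $D_t=0$ and $s(x)=x$, whatever the noise. A *branching sender* has $D_t=\mu X$ with $\mu\ge0$ and $\sigma_t=\sigma\sqrt X$. For $\mu>0$ it satisfies (2) with equality for $s(x)=e^{x/x_c}-1$, where $x_c=\sigma^2/2\mu$ is the avalanche cutoff. Any nonlinear or non-Markovian dynamics with $2XD_t\le(\beta-1)\sigma_t^2$ satisfies (2) with $s(x)=x^\beta$.

A trial is an interval between two stopping times at which $X=0$. It may be infinitely long if $X\to0$. Its peak amplitude $M=\sup X$ plays the part of the single-trial M100. Fix $r>1$ and levels $x_0<x_1<\dots$ with $x_0>0$ and

$$s(x_{i+1})=r\,s(x_i),\qquad p=1-1/r .$$

Trials with $M\ge x_0$ are retained, and $j$ is the bin for which $x_j\le M<x_{j+1}$. Let $T_i$ be the first time in the trial at which $X$ reaches $x_i$. Angular brackets denote expectations. Standard stochastic calculus is used as in Ref. [21].

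## 3 Hemispheric response

By Itô's formula and (2), $Z=s(X)$ obeys

$$dZ=d\tilde A+s'(X)\,\sigma_t\,dW \tag{3}$$

while $X>0$, with $\tilde A$ nondecreasing. Thus $Z$ can be pushed up by anything, but only the sender's own noise can bring it down. This has two consequences.

The first limits the probability that an avalanche stops at a level it has just reached:

$$P(j=i\mid\mathcal F_{T_i})\le p\qquad\text{on }\{T_i<\infty\}. \tag{4}$$

To prove it, follow $X$ from $T_i$ until it leaves $(\epsilon,x_{i+1})$, where $0<\epsilon<x_i$. This happens within the trial. Until then $Z$ is a bounded submartingale. If $\pi$ is the conditional probability of leaving at the top, optional stopping gives $s(x_i)\le\pi s(x_{i+1})+s(\epsilon)$. Leaving at the top implies $j>i$. Letting $\epsilon\to0$ gives $P(j>i\mid\mathcal F_{T_i})\ge1/r$, which is (4). For a branching sender without input, (4) is an equality; this is Doob's identity [17].

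The second consequence limits quick falls. Let $0<x'<x$, and suppose that $s'(X)|\sigma_t|\le\Sigma$ whenever $x'\le X\le x$. Let $T$ be a stopping time with $X(T)\ge x$. Call it a *collapse* if $X$ falls to $x'$ during $[T,T+\delta]$. Then

$$P(\text{collapse}\mid\mathcal F_T)\le\frac{\Sigma^2\delta}{[s(x)-s(x')]^2}. \tag{5}$$

To prove it, apply Itô's formula to $\psi=[s(x)-Z]_+^2$ from $T$ until $X$ hits $x'$ or the time $\delta$ has passed. The term from $\tilde A$ is nonpositive, the stochastic integral has a bounded integrand, and the second-order term is at most $\Sigma^2dt$. Since $\psi$ starts at zero, its final mean is at most $\Sigma^2\delta$. On a collapse its final value is $[s(x)-s(x')]^2$, and (5) follows.

Both bounds hold given the entire past and future of the hidden input. We call the sender's record up to $T$, together with the receiver's record up to $T+\tau$, the *record with look-ahead $\tau$*. For $\tau<d$ it is determined by $\mathcal F_T$. Hence (4) and (5) remain true when conditioned on it.

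## 4 Interhemispheric correlations

Let $y$ be any discrete feature of the receiver's record, such as its binned peak amplitude, its latency, or its quantized waveform. For retained trials define

$$\eta_i(y)=P(j=i\mid j\ge i,\ y).$$

**Result 1.** *If there is no transport, then*

$$\eta_i(y)\le p\qquad\text{for all }i\text{ and }y. \tag{6}$$

*Conversely, for any branching sender, every distribution $P(j,y)$ obeying (6) is produced by a model without transport.*

Without transport, $y$ is determined by $\mathcal F_0$. Also $\{j\ge i\}=\{T_i<\infty\}$. Averaging (4) therefore gives (6).

For the converse, let $\Lambda$ contain a draw of $y$ from $P(y)$ and a sequence of independent uniform numbers. The receiver displays $y$. A steady input lifts $X$ to $x_0$ and is then switched off. When $X$ first reaches $x_i$, the next uniform number selects one of two courses.

- With probability $1-\eta_i(y)/p$, the input reflects $X$ upward at $x_i$ until it reaches $x_{i+1}$. The reflecting push is continuous and nondecreasing, so (1) allows it.
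- With probability $\eta_i(y)/p$, the input stays off. Then $X$ is absorbed at zero before reaching $x_{i+1}$ with probability exactly $p$.

The avalanche thus stops in bin $i$ with conditional probability $\eta_i(y)$. These numbers determine $P(j\mid y)$, which proves the converse.

For example, take a critical sender and $r=2$. Among the trials that reach $x_i$, no rule based on the other hemisphere can select a class in which the peak stays below $2x_i$ with probability above one half. Excitatory transport in the opposite direction cannot break (6), so a violation also gives the direction.

The statistic used in Refs. [1,2] is

$$I_q(j,y)=H_q(j)+H_q(y)-H_q(j,y),\qquad H_q=\frac{1}{1-q}\ln\sum P^q .$$

Common input can make it arbitrarily large, but cannot bring it close to $H_q(j)$. We take the entropies to be finite.

**Result 2.** *If there is no transport, then for every $q>0$*

$$I_q(j,y)\le H_q(j)-h_q,\qquad h_q=\frac{1}{1-q}\ln\frac{p^q}{1-(1-p)^q}, \tag{7}$$

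*where $h_1$ is defined by continuity. For every distribution of $y$, some model without transport attains equality for all $q$.*

Put $c_q=p^q/[1-(1-p)^q]$, and first let $q>1$. The function $\eta^q+c_q(1-\eta)^q$ is convex, and equals $c_q$ at both $\eta=0$ and $\eta=p$. Hence $\eta^q\le c_q[1-(1-\eta)^q]$ on $[0,p]$.

Let $S_i=P(j\ge i\mid y)$, so that $P(i\mid y)=\eta_iS_i$ and $S_{i+1}=(1-\eta_i)S_i$. Then

$$P(i\mid y)^q\le c_q\,(S_i^q-S_{i+1}^q).$$

The sum over $i$ telescopes to $c_q$. Multiplying by $P(y)^q$ and summing over $y$ gives $H_q(j,y)\ge H_q(y)+h_q$, which is (7).

For $q<1$ the function is concave. The inequality and the sign of $1-q$ both reverse, so (7) is unchanged. For $q=1$, concavity of the binary entropy $\mathrm h$ gives $\sum_iS_i\mathrm h(\eta_i)\ge\mathrm h(p)/p=h_1$.

Equality holds if $\eta_i(y)$ is $0$ below some level depending on $y$, and $p$ from that level on. Result 1 realizes this case.

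For $r=2$ the gaps are $h_1=2\ln2\approx1.39$ and, at the order $q=6$ used in Ref. [1], $h_6=\frac15\ln63\approx0.83$.

The size of a violation also has a meaning. The quantity $\mathcal T=I(j;y\mid\mathcal F_0)$ is the Shannon information that the receiver holds about the sender's peak once all outside influences and the receiver's own noise are known. It vanishes without transport, but is not observable. Define the observable quantity

$$J=\sum_{i,y:\ \eta_i(y)>p}P(j\ge i,\,y)\ \kappa\big(\eta_i(y),p\big),\qquad
\kappa(a,b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}. \tag{8}$$

**Result 3.** *$J$ is the minimum of the relative entropy $\mathrm{KL}(P\|Q)$ over all distributions $Q(j,y)$ obeying (6). Moreover, $\mathcal T\ge J$.*

Regard $j$ as a sequence of decisions to stop or to go on. The chain rule gives

$$\mathrm{KL}(P\|Q)=\mathrm{KL}(P_y\|Q_y)+\sum_{i,y}P(j\ge i,y)\,\kappa\big(\eta_i(y),\eta^Q_i(y)\big).$$

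Every term is minimized by the distribution $Q^*$ with $Q^*_y=P_y$ and $\eta^{Q^*}=\min(\eta,p)$. Here we put $\eta=p$ at levels never reached. This $Q^*$ is normalized, because $\sum_i\min(\eta_i,p)\ge p\sum_i\eta_i=\infty$. The minimum is (8).

Next, let $\tilde P$ be the law in which $j$ and $y$ keep their conditional distributions given $\mathcal F_0$ but are made conditionally independent. By definition $\mathcal T=\mathrm{KL}(P\|\tilde P)$. The bound (4) holds with or without transport. Under $\tilde P$, therefore, $j$ stops at each level with probability at most $p$, given $\mathcal F_0$ and $y$. So the $(j,y)$ marginal of $\tilde P$ obeys (6). Marginalizing cannot increase relative entropy, and hence $\mathcal T\ge J$.

A real run has few trials, 120 in Ref. [1], and a $1/f$ background makes their independence doubtful. We therefore need a test that does not estimate $P$. Number all first passages through the levels $x_i$, over all trials, in order of time, and let $t_n$ be the $n$th. Put $F_n=1$ if the response stops in the bin just entered, and $F_n=0$ otherwise. From the record with look-ahead $\tau$ at $t_n$, form any forecast $\lambda_n\in[p,1]$ of the probability of stopping. The rule may be fitted on earlier trials. Set

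$$\mathcal E_N=\prod_{n=1}^N\Big(\frac{\lambda_n}{p}\Big)^{F_n}\Big(\frac{1-\lambda_n}{1-p}\Big)^{1-F_n}. \tag{9}$$

**Result 4.** *Suppose that $\tau<d$, or that there is no transport and $\tau=\infty$. Then, whatever the dependence between trials,*

$$P\big(\sup_N\mathcal E_N\ge1/\epsilon\big)\le\epsilon .$$

*For independent, identically distributed trials, $\tau=\infty$ and $\lambda=\max(\eta_i(y),p)$, the mean of $\ln\mathcal E$ grows by $J$ per retained trial. No faster growth is possible for any nonnegative statistic of the pairs $(j,y)$ whose mean is at most one under all distributions obeying (6).*

The forecast $\lambda_n$ and the earlier factors in (9) are determined by $\mathcal F_{t_n}$. By (4), $\pi_n=P(F_n=1\mid\mathcal F_{t_n})\le p$. The conditional mean of the $n$th factor is

$$1+\frac{(\pi_n-p)(\lambda_n-p)}{p(1-p)}\le1 .$$

So $\mathcal E_N$ is a nonnegative supermartingale starting at one. By Ville's inequality [19], such a process ever reaches $1/\epsilon$ with probability at most $\epsilon$.

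With the stated forecast, the product over one trial is $P(j,y)/Q^*(j,y)$, whose mean logarithm is $J$. For any competing statistic $e$ on $N$ trials, Jensen's inequality gives $\langle\ln e\rangle_P\le NJ+\ln\langle e\rangle_{Q^*}\le NJ$.

For $r=2$, seven correct forecasts with $\lambda=1$, and no wrong ones, give $\mathcal E=128$ and reject common input at the 1% level. Collapses in disjoint time windows can be used in the same way, with $p$ replaced by the right side of (5) when that is below one.

The test also bounds the delay. Try look-aheads $\tau_1>\tau_2>\dots$ in turn and stop at the first that is not rejected. The last rejected value is an upper bound on $d$ with confidence $1-\epsilon$. Indeed, an error requires rejection of the largest $\tau_m$ below $d$.

It remains to show that transport does break these bounds. Consider first a critical branching sender, on a trial $[0,\infty)$, that feeds a linear receiver:

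$$dX=dA+\sigma\sqrt X\,dW,\qquad Y(t)=G\int X(t-u)\,k(du)+B(t). \tag{10}$$

Here $X(t)=0$ for $t\le0$, $G>0$ is the coupling, and $k$ is any probability distribution of transmission times. The input $A$, with $A(0)=0$, and the background $B$ are determined by $\mathcal F_0$ and may be correlated in any way. We require only that $0<\langle A_\infty\rangle<\infty$ and that $b=\sup|B|$ be finite almost surely. Let $d_0$ be the lower end of the support of $k$. Clearly $d\ge d_0$.

**Result 5.** *In the model (10):*

*(a) For every $G>0$, the inequality (6) is violated by a binary feature obtained by thresholding the receiver's peak, and $\eta_i(y)$ can be made arbitrarily close to 1. For small $G$ the threshold can be chosen so that $J\ge cG$, with $c>0$ independent of $G$.*

*(b) For every $\tau>d_0$, the record with look-ahead $\tau$ violates (5) on a fraction of large avalanches that stays bounded away from zero. Hence $d=d_0$, and this number is determined by the law of the two records.*

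Given $\mathcal F_0$, the process $X+A_\infty-A$ is a nonnegative local martingale, so it converges. Its quadratic variation $\sigma^2\int X\,dt$ is then finite, which forces $X\to0$. Let $T_x$ be the first passage to $x$. For every event $C$ in $\mathcal F_0$, optional stopping and dominated convergence give

$$x\,P(M\ge x,\ C)=\langle A(T_x)1_C\rangle\le\langle A_\infty1_C\rangle,\qquad xP(M\ge x)\to\langle A_\infty\rangle . \tag{11}$$

Thus avalanches reaching $x$ have probability of order $1/x$. Among them, $b$ and $A_\infty$ exceed any diverging threshold with vanishing probability.

For (a), put $x=x_i$, and let $y=1$ if $\sup Y<Gx\sqrt r$. Choose $\epsilon\in(0,1)$ such that

$$r^{1/4}+\epsilon<\sqrt r<(1-\epsilon)^2r-\epsilon,$$

and choose $\ell$ with $k[0,\ell]\ge1-\epsilon$. Let $x$ and $Gx$ tend to infinity. By (11), the event $\{M\ge x,\ b>\epsilon Gx\}$ has probability $o(1/x)$, and we discard it.

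If $x\le M<r^{1/4}x$, then $\sup Y\le GM+b<Gx\sqrt r$. So $j=i$ and $y=1$. By (11), this case has probability asymptotic to $(1-r^{-1/4})\langle A_\infty\rangle/x$.

If $M\ge rx$, apply (5) at $T_{rx}$. Except with conditional probability at most $\sigma^2\ell/(\epsilon^2rx)$, the sender stays above $(1-\epsilon)rx$ for a time $\ell$. Then

$$Y(T_{rx}+\ell)\ge Gx\,[(1-\epsilon)^2r-\epsilon]>Gx\sqrt r,$$

so $y\ne1$. Hence $P(j>i,\ y=1)=o(1/x)$, and $\eta_i(1)\to1$.

In particular there are constants $K,c'>0$ such that $x\ge K$ and $Gx\ge K$ imply $\eta_i(1)\ge(1+p)/2$ and $P(j\ge i,\ y=1)\ge c'/x$. For small $G$, choose the level with $K\le Gx_i<rK$. That single term of (8) gives $J\ge cG$.

For (b), let $T=T_x$ and $m=k[0,\tau]>0$. Define a collapse as a fall to $x-\theta\sqrt x$ within time $\tau$. The right side of (5) is then $\sigma^2\tau/\theta^2$, and we fix $\theta$ to make it less than $1/2$. The variable

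$$\begin{aligned}\zeta&=Y(T+\tau)-G\int_{(\tau,\infty)}X(T+\tau-u)\,k(du)-Gmx\\&=G\int_{[0,\tau]}[X(T+\tau-u)-x]\,k(du)+B(T+\tau)\end{aligned}$$

is determined by the record with look-ahead $\tau$, as its first form shows. Issue a warning if $\zeta<-Gm(\theta+1)\sqrt x$. By the second form, a warning implies a collapse unless $b>Gm\sqrt x$. Given $T<\infty$, this exception has vanishing probability as $x\to\infty$.

To find how often warnings occur, condition on $T<\infty$ and put $w(u)=W(T+u)-W(T)$. By (11), $A_\infty/\sqrt x\to0$ in probability. Until $|X-x|$ reaches $x^{3/4}$ we have $\sqrt{X/x}=1+O(x^{-1/4})$. Up to that moment, Doob's $L^2$ inequality shows that $[X(T+u)-x]/\sqrt x-\sigma w(u)\to0$ in probability, uniformly for $u\le\tau$. This also shows that, with probability tending to one, that moment does not come before $T+\tau$. Consequently

$$\frac{\zeta}{G\sqrt x}\ \longrightarrow\ \sigma\int_{[0,\tau]}w(\tau-u)\,k(du)$$

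in distribution. The limit is a centred Gaussian, and its variance is positive because $k[0,\tau)>0$. So warnings have a positive limiting probability, and the probability of collapse given a warning tends to 1. This violates (5) and completes the proof.

The evidence per trial in (a) is at least linear in a weak coupling, whereas the mutual information of weakly coupled Gaussian signals is quadratic. The reason is the $1/x$ tail of critical avalanches.

The delay remains identifiable with feedback and with nonlinear, possibly saturating, coupling. Consider

$$\begin{aligned}dX&=[a_1(t)+g_1(Y(t-d_1))-D(X)]\,dt+\sigma(X)\,dW,\\ dY&=[a_2(t)+g(X(t-d_0))+f(Y)]\,dt+\rho\,dV,\end{aligned}\tag{12}$$

with $d_0>0$, $d_1\ge0$, $\rho>0$, and $V$ a Brownian motion. The hidden inputs $a_1,a_2\ge0$ are arbitrary locally bounded functions determined by $\Lambda$. The functions $g_1\ge0$, $D$ and $\sigma$ are continuous, $\sigma>0$ on $(0,\infty)$, and $f$ is Lipschitz. The coupling $g$ is continuous and strictly increasing with $g(0)=0$, and may be arbitrarily weak. We assume (2) and a unique non-anticipating solution with $X\ge0$ not identically zero. Again $d\ge d_0$.

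**Result 6.** *In the model (12), the bound (5) holds given the record with look-ahead $\tau$ when $\tau<d_0$, and is violated for every $\tau>d_0$. Hence $d=d_0$ is determined by the law of the two records.*

The first half was shown in Section 3. For the second, fix $t$ and $x>0$ such that $E=\{X(t)\ge x\}$ has positive probability. Let a collapse be a fall to $x/2$ during $[t,t+\delta]$. Choose $0<\delta\le\min(d_0,\tau-d_0)$ so small that the right side of (5) is below $1/2$. The record with look-ahead $\tau$ determines

$$\zeta=\int_{t+d_0}^{t+d_0+\delta}[dY-f(Y)\,du]=U+\Gamma+\rho\sqrt\delta\,\xi ,$$

where

$$U=\int_{t+d_0}^{t+d_0+\delta}a_2\,du\ge0,\qquad \Gamma=\int_t^{t+\delta}g(X)\,du\ge0 .$$

The standard normal variable $\xi$ is independent of $\Lambda$ and of $X$ up to $t+\delta$, because $\delta\le d_0$. On $E$, absence of a collapse implies $\Gamma\ge\Gamma_0=\delta\,g(x/2)>0$.

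On the other hand, $P(\Gamma<\Gamma_0/4\mid\mathcal F_t)>0$ on $E$. To see this, take a path that descends linearly from $X(t)$ to $2\epsilon$ in time $\epsilon$ and then stays there. If $X$ remains within $\epsilon$ of this path, then

$$\Gamma\le\epsilon\,g(X(t)+\epsilon)+\delta\,g(3\epsilon)<\Gamma_0/4$$

for small $\epsilon$. In this tube $\sigma$ is bounded above and below. The drift is bounded too, since $a_1$ and the feedback term on $[t,t+\delta]$ are fixed by $\mathcal F_t$. Girsanov's theorem removes the drift and the slope of the path. What remains is a Brownian motion run for a bounded time, which stays in $(-\epsilon,\epsilon)$ with positive probability.

Let $U_*$ be the essential infimum of $U$ on $E$. Since $U$ is determined by $\mathcal F_t$, the event

$$E'=E\cap\{U<U_*+\Gamma_0/4,\ \Gamma<\Gamma_0/4\}$$

has positive probability. With $\Phi$ the normal distribution function,

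$$P(\text{no collapse}\mid E,\ \zeta<-R)\le
\frac{\Phi\big(-(R+U_*+\Gamma_0)/(\rho\sqrt\delta)\big)}{P(E')\,\Phi\big(-(R+U_*+\Gamma_0/2)/(\rho\sqrt\delta)\big)} .$$

The right side tends to zero as $R\to\infty$. For large $R$ a collapse is thus predicted with probability near 1, in violation of (5).

Finally, sensors do not give $X$ and $Y$ exactly. For $s(x)=x^\beta$ an unknown constant gain drops out of (6), since only ratios of levels enter.

Suppose next that the measured peak $\hat M$ satisfies $1/\gamma\le s(\hat M)/s(M)\le\gamma$, with the error otherwise arbitrary. The proof of (4) applies to any two levels. Without transport it gives

$$P(s(\hat M)\ge rz,\,y)\ge P(s(M)\ge\gamma rz,\,y)\ge\frac{P(s(M)\ge z/\gamma,\,y)}{\gamma^2r}\ge\frac{P(s(\hat M)\ge z,\,y)}{\gamma^2r}.$$

So (6) and (7) hold for the measured peaks, with $p$ replaced by $1-1/(\gamma^2r)$.

Leakage of the sender's field into the receiver's sensor would count as transport with zero delay. If that sensor records $Y+\nu X$ with $\nu$ in a known range, one should subtract each candidate multiple of $X$ and require rejection for all of them. The true $\nu$ is among the candidates, so the error level is preserved.

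## 5 Conclusions

The two levels of cooperation described in Ref. [1] are logically connected. If the local response is near critical in the sense of (2), its failures are caused by its own noise. Another area can then know of them in advance only through transport. This replaces a peak in mutual information, which common input can imitate, by inequalities that no excitatory common input can break. For peak amplitudes these inequalities are complete. They come with a sharp ceiling on $I_q$, a lower bound on the transported information, and a finite-sample test of optimal growth rate. With a variable look-ahead they identify the delay in the models (10) and (12).

The results are conditional on (2), which a $1/f$ spectrum alone does not establish. The function $s$ must come from separate knowledge. For a branching sender it can be read from input-free avalanches, since these reach $x$ from $x_0$ with probability $s(x_0)/s(x)$. Unnoticed input during this calibration, or common inhibition stronger than (2) allows, could produce a false violation. Far from criticality the test stays valid but loses power. The sensitivity in Result 5 is proved for a sender without cutoff, and Result 6 rests on rare events and gives no rate.

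We have not shown that the recordings of Ref. [1] contain transport. That would require single-trial estimates of the activity itself, since a signal filtered to 3–20 Hz need not obey (1). Given such estimates, a rejection with a look-ahead of 10 ms would certify that the sender's own fluctuations reach the opposite hemisphere within that time.

## References

1. S. Drożdż, J. Kwapień, A.A. Ioannides and L.C. Liu, *Collectivity in the brain sensory response*, arXiv preprint (January 1999).
2. J. Kwapień, S. Drożdż, L.C. Liu and A.A. Ioannides, Phys. Rev. E **58**, 6359 (1998).
3. J.M. Beggs and D. Plenz, J. Neurosci. **23**, 11167 (2003).
4. O. Shriki et al., J. Neurosci. **33**, 7079 (2013); O. Arviv, A. Goldstein and O. Shriki, J. Neurosci. **35**, 13927 (2015).
5. J. Touboul and A. Destexhe, Phys. Rev. E **95**, 012413 (2017); B. Mariani et al., arXiv:2105.05070.
6. C.D. Brody, Neural Comput. **11**, 1537 (1999).
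7. T. Schreiber, Phys. Rev. Lett. **85**, 461 (2000).
8. M. Wibral et al., PLoS ONE **8**, e55809 (2013).
9. H.K. Tan, I.-N. Zanoria, J. Chen, H. Lyu and M. Cucuringu, arXiv:2610.05618.
10. Z. Zhang, Y. Chen, Y. Mi and G. Hu, Phys. Rev. E **99**, 042311 (2019).
11. N. Gnecco, N. Meinshausen, J. Peters and S. Engelke, Ann. Statist. **49**, 1755 (2021).
12. L. Leimenstoll and M. Schienle, arXiv:2608.22957.
13. J.S. Bell, Physics **1**, 195 (1964); J. Pearl, in *Proc. 11th Conf. on Uncertainty in Artificial Intelligence* (1995).
14. R. Chaves et al., arXiv:1407.2256.
15. B. Zjawin, E. Wolfe and R.W. Spekkens, arXiv:2109.05656.
16. *Quantifying sufficient randomness for causal inference*, arXiv:2103.05692.
17. A. Nikeghbali and M. Yor, Illinois J. Math. **50**, 791 (2006).
18. C.A. Sims, Amer. Econ. Rev. **62**, 540 (1972); J.-P. Florens and D. Fougère, Econometrica **64**, 1195 (1996).
19. J. Ville, *Étude critique de la notion de collectif* (Gauthier-Villars, 1939); A. Ramdas, P. Grünwald, V. Vovk and G. Shafer, Statist. Sci. **38**, 576 (2023).
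20. W. van Dam, R.D. Gill and P.D. Grünwald, IEEE Trans. Inf. Theory **51**, 2812 (2005). For the general duality between relative entropy and optimal bets, see M. Larsson, A. Ramdas and J. Ruf, Ann. Statist. **53** (2025).
21. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999).
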